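\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Sl}{\mathcal S}
\newcommand{\W}{\mathscr W}
\newcommand{\Ob}{\overline{\mathbb O}}
\newcommand{\on}{\operatorname}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}

\title{Zhu algebras and the critical schemes of polynomial twisted periods}
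\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Zhu's $C_2$-algebra is the associated graded of Zhu's
algebra for the simple affine vertex algebra of $\mathfrak{sl}_n$ at
every boundary admissible level, and for all its Drinfeld--Sokolov
reductions. Zhu's algebra is therefore a filtered quantization of the
Jacobian ring of the Kang--Lawrie--Song potential. We also determine
the nonreduced structure of this ring. It is filtered by coordinate
rings of nilpotent orbit closures, and the graded multiplicities are
the rational $q$-Kreweras numbers. This gives its Hilbert series, and
shows that the multiplicities of its embedded components count the
primitive ideals of Zhu's algebra.
\end{abstract}

\maketitle

\section{Introduction}

Zhu \cite{Zhu} attached two algebras to a vertex operator algebra $V$.
The associative algebra $A(V)$ classifies the simple positive-energy
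$V$-modules. The Poisson algebra $R_V=V/C_2(V)$ defines the associated
scheme $\on{Spec}R_V$, whose underlying variety is the associated
variety $X_V$. Conformal weight filters $A(V)$, and there is a natural
surjection of graded Poisson algebras
\begin{equation}\label{eq:eta}
\eta_V:R_V\longrightarrow\gr A(V);
\end{equation}
see \cite{Zhu,DSK,ALY}. When $\eta_V$ is injective, the associated
scheme is exactly the classical limit of the algebra that governs the
representations of $V$. Gaberdiel and Gannon \cite{GG} asked when this
happens, and found that it fails for $E_8$ at level one. Feigin,
Feigin, and Littelmann \cite{FFL} proved that it holds for
$\mathfrak{sl}_n$ at nonnegative integral levels, and the symplectic
case was settled in \cite{FL}. In those examples both algebras are
finite-dimensional.

Associated schemes of positive dimension appear in the 4d/2d
correspondence \cite{BLLPRvR}, where $X_V$ is expected to be the Higgs
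branch \cite{BR}. Kang, Lawrie, and Song \cite{KLS} proposed that the
nilpotent elements of $R_V$ carry further protected data. For the
Argyres--Douglas theories $\mathcal D_p(G)$, they conjectured that
$R_V$ is the Jacobian ring of a potential built from a polynomial
twisted period. Arakawa and Yan \cite{AY} have recently proved this.
Their theorem gives equations for the associated scheme, but it does
not say what the nilpotent elements are. The critical locus is not
isolated and the derivatives of the potential are not a regular
sequence. Hence neither the Hilbert series nor the embedded components
can be read off from the equations, and the injectivity of $\eta_V$ is
left undecided.

In this paper we answer these questions in type $A$, for every rank,
every boundary admissible level, and every nilpotent Higgsing.

To state the results, let $\g=\mathfrak{sl}_n$ with $n\geq2$, let
$G=PGL_n$, and identify $\g$ with $\g^*$ by the trace form. Fix
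$p\geq2$ coprime to $n$, and put
\begin{equation}\label{eq:level}
k=-n+\frac np,
\qquad
P(x)=\operatorname*{Res}_{z=\infty}\det(z-x)^{p/n}\,dz .
\end{equation}
The invariant polynomial $P$ has degree $p+1$ and is the potential of
\cite{KLS}. By \cite[Theorem~1]{AY},
\begin{equation}\label{eq:AY}
R_{L_k(\g)}=R_P:=\C[\g]/J_P,
\end{equation}
where $J_P$ is generated by the first derivatives of $P$.

\begin{theorem}\label{th:main1}
For $k$ as in \eqref{eq:level}, the map
\[
\eta_{L_k(\g)}:R_P\longrightarrow\gr A(L_k(\g))
\]
is an isomorphism of graded Poisson algebras.
\end{theorem}

The proof also describes $R_P$ completely as a graded $G$-module. For
a partition $\mu$ of $n$, let $\mathbb O_\mu$ be the nilpotent orbit of
Jordan type $\mu$. Write $[a]=(1-q^a)/(1-q)$. For $\mu_1\leq p$, set
\begin{equation}\label{eq:Kr}
\Kr_\mu(q)
=
q^{\sum_{i\geq1}\mu_{i+1}(p-\mu_i)}\,
\frac{[p-1]!}{[p-\mu_1]!\,\prod_{i\geq1}[\mu_i-\mu_{i+1}]!}.
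\end{equation}
These are the rational $q$-Kreweras numbers of \cite{Som,RS}. We
denote by $\langle d\rangle$ the shift that raises degrees by $d$.

\begin{theorem}\label{th:main2}
There are homogeneous invariant polynomials $\chi_1,\dots,\chi_N$,
with $\chi_N=1$, and partitions $\mu(1),\dots,\mu(N)$ of $n$, such
that the ideals $\mathcal R_j=(\chi_1,\dots,\chi_j)$ of $R_P$ satisfy
\[
\mathcal R_j/\mathcal R_{j-1}
\cong
\C[\Ob_{\mu(j)}]\langle\deg\chi_j\rangle
\]
as graded $G$-equivariant $\C[\g]$-modules. Only partitions with
$\mu_1\leq p$ occur, and for each of them
$\sum_{j:\,\mu(j)=\mu}q^{\deg\chi_j}=\Kr_\mu(q)$. In particular, the
graded $G$-character of the $C_2$-algebra is
\begin{equation}\label{eq:character}
\ch R_{L_k(\g)}
=
\sum_{\mu_1\leq p}\Kr_\mu(q)\,\ch\C[\Ob_\mu].
\end{equation}
\end{theorem}

For example, for $\mathfrak{sl}_3$ at level $-9/4$ we get
\[
\ch R_{L_k(\g)}
=
\ch\C[\Ob_{(3)}]+(q^2+q^3+q^4)\ch\C[\Ob_{(2,1)}]+q^6 .
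\]

Two parts of this picture were known. The reduced critical locus was
determined in \cite{Ara}, and directly from the potential in
\cite{Kang}. Arakawa and van Ekeren \cite{AvE} showed that
$A(L_k(\g))$ is a finite product of simple algebras. The comparison of
$R_V$ with $A(V)$ for classically free $V$ is the subject of
\cite{SZ}, and classical freeness holds for $\mathfrak{sl}_2$ at
boundary admissible levels \cite{AD}. We know of no earlier
determination of $\ch R_V$ or of $\ker\eta_V$ for affine vertex
algebras of unbounded rank at nonintegral admissible levels.

We now turn to the Drinfeld--Sokolov reductions. Let
$f\in\mathbb O_\nu$ with $\nu_1\leq p$, let $\Sl_f$ be the Slodowy
slice through $f$, and put $P_f=P|_{\Sl_f}$. The reduction
$\W=H^0_{DS,f}(L_k(\g))$ is the simple $W$-algebra $\W_k(\g,f)$ by
\cite[Theorem~10.1]{ACF}, since $f$ admits a good even grading. Its
$C_2$-algebra is the Jacobian ring of $P_f$ by \cite[Theorem~2]{AY}.
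We use the conformal weights of the Dynkin grading. When they are not
all integers, $A(\W)$ denotes the Ramond twisted Zhu algebra
\cite{DSK}.

\begin{theorem}\label{th:main3}
The map $\eta_\W:\C[\Sl_f]/J_{P_f}\to\gr A(\W)$ is an isomorphism.
Moreover, $R_\W$ has a filtration by graded Poisson ideals in which
the quotients are the rings $\C[\Ob_\mu\cap\Sl_f]$ with
$\nu\leq\mu$ and $\mu_1\leq p$, each occurring with graded
multiplicity $\Kr_\mu(q)$.
\end{theorem}

Finally, these results give a representation-theoretic meaning to the
nonreduced structure. Every nilpotent orbit closure in the Higgs branch
is an associated component of the critical scheme. Its multiplicity is
the number of primitive ideals of Zhu's algebra with that associated
variety; see \Cref{th:embedded}.

The proofs bound the $G$-multiplicities of $R_P$ from above, and those
of Zhu's algebra from below by the same numbers. For the upper bound,
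we show that the Jacobian ring of the twisted period on the Cartan
subalgebra is filtered by cohomology rings of Springer fibers. This
uses Kato's homological theory of Springer representations, and it
realizes by modules a character identity of Sommers \cite{Som}. We
then lift the filtration to $\g$ by means of determinantal covariants.
The lifting is an explicit form of the correspondence between small
representations and Weyl group modules \cite{Bro}, and it relies on
Weyman's equations for orbit closures \cite{Wey}.

Our results are confined to type $A$; see \Cref{rem:types}. We also do
not settle the further conjecture of \cite{KLS} that these vertex
algebras are classically free, which concerns the arc space of the
critical scheme.

\section{Springer modules}\label{sec:springer}

Let $W=S_n$, let $\C[t]=\C[t_1,\dots,t_n]$, and put
$\A=\C[t]\rtimes W$. All $\A$-modules are graded and finitely
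generated, and $\Hom$ and $\Ext$ are summed over all degree shifts. Up
to shift, the simple modules are the Specht modules $S^\lambda$, on
which the $t_a$ act by zero. The dual $M^*$ of a finite-dimensional
module is again an $\A$-module, with $t_a$ acting by its transpose.
We write $\lambda'$ for the conjugate of a partition $\lambda$,
$\ell(\lambda)$ for its number of parts, $W_\lambda$ for its Young
subgroup, and $\geq$ for the dominance order. Fix a total order
$\succeq$ refining $\geq$.

For a partition $\mu$ of $n$ and $0\leq i<n$, put
\[
d_i(\mu)=\mu_{i+1}+\mu_{i+2}+\cdots .
\]
Let $\lambda=\mu'$. The Tanisaki ideal $T_\lambda\subset\C[t]$ is
generated by the coefficients of $z^m$, for $m<d_i(\mu)$, in the
polynomials
\begin{equation}\label{eq:Tanisaki}
\prod_{a\in B}(z-t_a),
\qquad
B\subset\{1,\dots,n\},\quad |B|=n-i,\quad 0\leq i<n .
\end{equation}
By \cite{DP,Tan}, the quotient $H_\lambda=\C[t]/T_\lambda$ is the
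cohomology ring of the Springer fiber of Jordan type $\lambda$, and it
is isomorphic to $\on{Ind}_{W_\lambda}^W\C$ as a $W$-module. Thus
$S^\lambda$ occurs in it once, and every other constituent $S^\nu$
has $\nu>\lambda$. Its graded Frobenius characteristic is
\begin{equation}\label{eq:Frob}
\on{Frob}H_\lambda=q^{b(\lambda)}Q'_\lambda(X;q^{-1}),
\qquad
b(\lambda)=\sum_i(i-1)\lambda_i,
\end{equation}
where $Q'_\lambda$ is the modified Hall--Littlewood function
\cite{GP}.

We use the following theorem of Kato. It is proved geometrically in
\cite{Kato1,Kato2} and algebraically in \cite{Kato3}.

\begin{theorem}[Kato]\label{th:Kato}
For each partition $\lambda$ of $n$ there is an $\A$-module
$\Delta_\lambda$ with the following properties.
\begin{enumerate}
\item The head of $\Delta_\lambda$ is $S^\lambda$.
\item The ring $E_\lambda=\on{End}_\A(\Delta_\lambda)$ is a positively
graded polynomial ring in $\ell(\lambda)$ variables. The module
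$\Delta_\lambda$ is free of finite rank over $E_\lambda$, and its
fiber at the origin is $H_\lambda^*$, up to shift.
\item $\Ext^i_\A(\Delta_\lambda,H_\nu)=0$ for all $\nu$ and all $i>0$.
\end{enumerate}
\end{theorem}

Geometrically, $\Delta_\lambda$ is the homology of the Springer fiber,
taken equivariantly for the centralizer of the nilpotent element in
$GL_n$. By (1) and (2), the socle of $H_\lambda$ is $S^\lambda$, and
every constituent $S^\nu$ of $\Delta_\lambda$ has $\nu\geq\lambda$.

\begin{proposition}\label{prop:filtration}
Let $U\subset\C[t]$ be a graded $W$-submodule in positive degrees that
is isomorphic to the permutation representation $\C^n$. Assume that
$M=\C[t]/(U)$ is finite-dimensional. Then there are graded submodules
$0=M_0\subset M_1\subset\dots\subset M_N=M$ with
\[
M_j/M_{j-1}\cong H_{\lambda(j)}\langle m_j\rangle,
\qquad
\lambda(1)\succeq\lambda(2)\succeq\dots\succeq\lambda(N).
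\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:Ext}
\Ext^i_\A(\Delta_\lambda,M)=0
\qquad\text{for all $\lambda$ and all $i>0$.}
\end{equation}
A homogeneous basis of $U$ is a regular sequence. Hence $M$ is a
complete intersection, and its socle is spanned by the Jacobian
determinant of this basis. The determinant is $W$-invariant because
$U\cong\C^n$. It follows that $M\cong M^*$ up to shift. Therefore
$\Ext^i_\A(\Delta_\lambda,M)$ is dual to
$\on{Tor}_i^{\C[t]}(\Delta_\lambda,M)^W$. By the Koszul resolution of
$M$, the latter is the $i$th homology of the complex
\[
C_r=\bigl(\Delta_\lambda\otimes{\textstyle\bigwedge^r}U\bigr)^W .
\]
This is a complex of graded $E_\lambda$-modules. Each $C_r$ is a
direct summand of a free module, and so is free. Its rank is
\[
\dim\bigl(H_\lambda^*\otimes{\textstyle\bigwedge^r}\C^n\bigr)^W
=
\dim\bigl({\textstyle\bigwedge^r}\C^n\bigr)^{W_\lambda}
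=
\binom{\ell(\lambda)}{r}.
\]
Indeed, for each $d$ the $S_d$-invariants of $\bigwedge\C^d$ consist
of one line in degree zero and one line in degree one. Thus the length
of $C_\bullet$ equals the dimension of the polynomial ring
$E_\lambda$. Its homology is finite-dimensional, since $M$ is
finite-dimensional and $\Delta_\lambda$ is finitely generated. The
acyclicity lemma of Peskine and Szpiro \cite{PS} now gives
$H_i(C_\bullet)=0$ for $i>0$. This proves \eqref{eq:Ext}.

The rest is the usual criterion for a good filtration, as in
\cite[II.4.16]{Jan}. Let $M$ be any nonzero finite-dimensional module
satisfying \eqref{eq:Ext}. Let $\lambda$ be the $\succeq$-largest
partition such that $S^\lambda$ occurs in the socle of $M$. We claim
that
\begin{equation}\label{eq:simple}
\Hom_\A(S^\nu,M)=\Ext^1_\A(S^\nu,M)=0
\qquad\text{for }\nu\succ\lambda .
\end{equation}
The first vanishing holds by the choice of $\lambda$. For the second,
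let $K$ be the kernel of $\Delta_\nu\to S^\nu$. All constituents of
$K$ are labeled by partitions $\succ\lambda$. The image of a nonzero
homogeneous map $K\to M$ would meet the socle of $M$, so
$\Hom_\A(K,M)=0$. Together with \eqref{eq:Ext}, this gives
\eqref{eq:simple}.

By \eqref{eq:simple}, we have $\Ext^1_\A(H_\lambda/S^\lambda,M)=0$.
Hence a homogeneous embedding $S^\lambda\to M$ extends to a
homogeneous map $H_\lambda\to M$. This map is injective, because
$S^\lambda$ is the socle of $H_\lambda$. The quotient $M/H_\lambda$
satisfies \eqref{eq:Ext} by \Cref{th:Kato}(3). Since
\eqref{eq:simple} also applies to the module $H_\lambda$, the socle of
$M/H_\lambda$ contains no $S^\nu$ with $\nu\succ\lambda$. Induction on
$\dim M$ completes the proof.
\end{proof}

The multiplicities follow from a character computation, which is the
type $A$ case of the formula in \cite{Som}.

\begin{lemma}\label{lem:Kr}
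Suppose that $U$ consists of a trivial representation in degree $1$
and a reflection representation in degree $p$. Then
$\sum_{j:\,\lambda(j)=\mu'}q^{m_j}$ equals $\Kr_\mu(q)$ if
$\mu_1\leq p$, and is zero otherwise.
\end{lemma}

\begin{proof}
Comparing Koszul resolutions, we see that the graded character of $M$
is $1/[p]$ times that of $\C[t]/(t_1^p,\dots,t_n^p)$. Hence
\[
[p]\on{Frob}M
=
h_n[XY]
=
\sum_\lambda P_\lambda(Y;s)\,Q'_\lambda(X;s),
\qquad
Y=1+q+\dots+q^{p-1}.
\]
The second equality is the Cauchy identity for Hall--Littlewood
functions \cite[III.4]{Mac}, and it holds for any $s$. Take
$s=q^{-1}$, and put $\mu=\lambda'$ and $\mu_0=p$. Then
$P_\lambda(Y;s)=0$ if $\mu_1>p$. Otherwise the principal
specialization \cite[III.2, Example~1]{Mac} gives
\[
P_\lambda(Y;q^{-1})
=
q^{\,n(p-1)-b(\lambda)-d}\,
\frac{[p]!}{\prod_{i\geq0}[\mu_i-\mu_{i+1}]!},
\qquad
d=\sum_{i\geq1}\mu_i(\mu_{i-1}-\mu_i).
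\]
Since $2b(\lambda)=\sum_{i\geq1}\mu_i^2-n$, we have
\[
n(p-1)-2b(\lambda)-d=\sum_{i\geq1}\mu_{i+1}(p-\mu_i).
\]
By \eqref{eq:Frob}, we conclude that
$\on{Frob}M=\sum_{\mu_1\leq p}\Kr_\mu(q)\on{Frob}H_{\mu'}$. The
functions $\on{Frob}H_\lambda$ are linearly independent over
$\mathbb Q(q)$, and the lemma follows.
\end{proof}

\section{Proof of the affine theorems}\label{sec:affine}

Put $\mathcal O=\C[\mathfrak{gl}_n]$, and identify $\mathcal O^G$ with
$\C[t]^W$ by restriction to diagonal matrices. The second main input
is the following theorem, conjectured by Tanisaki \cite{Tan}.

\begin{theorem}[Weyman \cite{Wey}]\label{th:Weyman}
The ideal of $\Ob_\mu$ in $\mathcal O$ is generated by the
coefficients of $z^m$, for $m<d_i(\mu)$, in the minors of size $n-i$
of the matrix $z-x$, where $0\leq i<n$.
\end{theorem}

For a rational $G$-module $M$ and a simple $G$-module $E$, let $[M:E]$
be the multiplicity of $E$ in $M$. By Kostant's theorem,
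$[\C[\Ob_\mu]:E]$ is finite. Set
\begin{equation}\label{eq:NE}
N_E=\sum_{\mu_1\leq p}\Kr_\mu(1)\,[\C[\Ob_\mu]:E].
\end{equation}

\begin{proof}[Proof of \Cref{th:main1,th:main2}]
\noindent
\emph{Step 1: restriction to the Cartan subalgebra.}
Extend $P$ to $\mathfrak{gl}_n$ so that it is unchanged by adding
scalar matrices, and let $F=\nabla P$. Then $\tr F=0$. Since $P$ is a
polynomial in the traces of powers of $x$, we can write
\[
F(x)=\sum_m c_m(x)\,x^m,
\qquad
c_m\in\mathcal O^G .
\]
Let $\J_0\subset\mathcal O$ be generated by $\tr x$ and the entries of
$F(x)$, so that $\mathcal O/\J_0=R_P$. Put
\[
e_1=t_1+\dots+t_n,
\qquad
F_a=\sum_m c_m(t)\,t_a^m,
\qquad
I_0=(e_1,F_1,\dots,F_n)\subset\C[t].
\]
The zeros of $I_0$ are the diagonal matrices in $X_{L_k(\g)}$, by
\eqref{eq:AY}. This variety consists of nilpotent matrices \cite{Ara},
so $\C[t]/I_0$ is finite-dimensional. In particular, the $F_a$ are not
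all zero. They are permuted by $W$ and their sum is zero, so they span
a reflection representation in degree $p$.

Thus \Cref{prop:filtration} and \Cref{lem:Kr} apply to $\C[t]/I_0$.
Let $I_j\subset\C[t]$ be the preimage of $M_j$, and put
$\mu(j)=\lambda(j)'$. The module $I_j/I_{j-1}$ is generated by the
$W$-invariant vector $1\in H_{\lambda(j)}$. Lift this vector to a
homogeneous symmetric polynomial $\chi_j$ of degree $m_j$. Then
\begin{equation}\label{eq:chi}
I_j=I_0+(\chi_1,\dots,\chi_j),
\qquad
\chi_j\,T_{\lambda(j)}\subset I_{j-1}.
\end{equation}
Since $I_{N-1}$ is proper and $I_N=\C[t]$, we may take $\chi_N=1$.
Regarding the $\chi_j$ as elements of $\mathcal O^G$, define
\[
\J_j=\J_0+(\chi_1,\dots,\chi_j)\subset\mathcal O .
\]

\medskip
\noindent
\emph{Step 2: lifting relations to matrices.}
Let $\mathbf v=(v_1,\dots,v_n)$ be an $n$-tuple of vectors in $\C^n$.
Define a linear map $\C[t]\to\mathcal O$, $\phi\mapsto
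D_\phi(\,\cdot\,;\mathbf v)$, by
\[
D_{t_1^{i_1}\cdots t_n^{i_n}}(x;\mathbf v)
=
\det(x^{i_1}v_1,\dots,x^{i_n}v_n).
\]
In other words, let $x^{(a)}$ denote the action of $x$ on the $a$th
factor of $(\C^n)^{\otimes n}$. We apply
$\phi(x^{(1)},\dots,x^{(n)})$ to $v_1\otimes\dots\otimes v_n$ and
project to $\bigwedge^n\C^n$.

If $\chi$ is symmetric, then $\chi(x^{(1)},\dots,x^{(n)})$ commutes
with $W$, and so it acts on the quotient $\bigwedge^n\C^n$ by a
scalar. Evaluating on diagonalizable $x$ shows that this scalar is
$\chi(x)$. Hence
\begin{equation}\label{eq:Dchi}
D_{\chi\phi}(x;\mathbf v)=\chi(x)\,D_\phi(x;\mathbf v)
\qquad(\chi\in\C[t]^W).
\end{equation}
Applying this to the coefficients $c_m$, we obtain
\begin{equation}\label{eq:DF}
D_{F_a\phi}(x;\mathbf v)
=
D_\phi(x;v_1,\dots,F(x)v_a,\dots,v_n).
\end{equation}
The right-hand side lies in the ideal generated by the entries of
$F(x)$. By \eqref{eq:chi}, \eqref{eq:Dchi}, and \eqref{eq:DF},
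\begin{equation}\label{eq:lift}
\phi\in I_j
\quad\Longrightarrow\quad
D_\phi(\,\cdot\,;\mathbf v)\in\J_j
\quad\text{for every }\mathbf v .
\end{equation}

\medskip
\noindent
\emph{Step 3: the upper bound.}
Apply $D$, coefficient by coefficient in $z$, to the polynomial
$\prod_{a\leq n-i}(z-t_a)$. The result is
\[
\det\bigl((z-x)v_1,\dots,(z-x)v_{n-i},v_{n-i+1},\dots,v_n\bigr).
\]
As the $v_a$ range over the standard basis vectors, we obtain every
minor of size $n-i$ of $z-x$, up to sign. Compare \eqref{eq:Tanisaki}
with \Cref{th:Weyman}. We see that the ideal of $\Ob_{\mu(j)}$ is
generated by functions $D_\phi(\,\cdot\,;\mathbf v)$ with
$\phi\in T_{\lambda(j)}$. For such $\phi$, we have
$\chi_j\phi\in I_{j-1}$ by \eqref{eq:chi}. Therefore
\[
\chi_j\,D_\phi(\,\cdot\,;\mathbf v)
=
D_{\chi_j\phi}(\,\cdot\,;\mathbf v)\in\J_{j-1}
\]
by \eqref{eq:Dchi} and \eqref{eq:lift}. Multiplication by $\chi_j$
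thus induces a surjection of graded $G$-equivariant modules
\begin{equation}\label{eq:surj}
\C[\Ob_{\mu(j)}]\langle m_j\rangle
\longrightarrow
\J_j/\J_{j-1}.
\end{equation}
Summing over $j$ and using \Cref{lem:Kr}, we get
\begin{equation}\label{eq:upper}
[R_P:E]\leq N_E
\qquad\text{for every simple $G$-module }E .
\end{equation}

\medskip
\noindent
\emph{Step 4: the lower bound.}
Write $A(L_k(\g))=U(\g)/\I$. Its filtration is the image of the PBW
filtration \cite{FZ}. Let $\mathbf n=(n_0,\dots,n_{p-1})$ be a
sequence of nonnegative integers with sum $n$. Let
$\gamma_1\leq\dots\leq\gamma_n$ be the sequence in which $i$ appears
$n_i$ times, and set
\[
\xi_{\mathbf n}=\frac np\sum_a\gamma_a\epsilon_a\in\h^*,
\qquad
\widehat\xi_{\mathbf n}=k\Lambda_0+\xi_{\mathbf n}.
\]
For the real root $\beta=\epsilon_a-\epsilon_b+m\delta$, we have
\begin{equation}\label{eq:pairing}
\langle\widehat\xi_{\mathbf n}+\widehat\rho,\beta^\vee\rangle
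=
b-a+\frac np(\gamma_a-\gamma_b+m).
\end{equation}
This is an integer exactly when $\gamma_a-\gamma_b+m=pr$ with
$r\in\Z$. So the integral root system of $\widehat\xi_{\mathbf n}$ is
a translate of that of $k\Lambda_0$ by a coweight. Suppose that
$\beta$ is positive and integral. If $a<b$, then $m\geq0$ and
$\gamma_a-\gamma_b>-p$, so $r\geq0$. If $a>b$, then $m\geq1$ and
$\gamma_a\geq\gamma_b$, so $r\geq1$. In both cases $b-a+nr>0$. Thus
$\widehat\xi_{\mathbf n}$ is admissible.

By the main theorem of \cite{AraO}, a simple highest-weight module of
level $k$ is an $L_k(\g)$-module if its highest weight is admissible
and has integral root system isomorphic to that of $k\Lambda_0$. Hence
$\I$ is contained in the annihilator $J_{\mathbf n}$ of the simple
$\g$-module with highest weight $\xi_{\mathbf n}$.

Let $\mathfrak p$ be the standard parabolic subalgebra whose block
sizes are the nonzero $n_i$. Let $\mu$ be the conjugate of the
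partition formed by these sizes. Then $\xi_{\mathbf n}$ is a character
of $\mathfrak p$, and by \eqref{eq:pairing} no root of the nilradical
is integral for it. The generalized Verma module induced from
$\xi_{\mathbf n}$ is therefore simple \cite[Theorem~9.12]{Hum}, and it
is annihilated by $J_{\mathbf n}$. Its associated graded module is
$\C[\mathfrak p^\perp]$, so $\gr J_{\mathbf n}$ vanishes on
$\mathfrak p^\perp$. Being $G$-stable, this ideal vanishes on
$G\cdot\mathfrak p^\perp=\Ob_\mu$. We obtain a surjection
\begin{equation}\label{eq:prim}
\gr\bigl(U(\g)/J_{\mathbf n}\bigr)\longrightarrow\C[\Ob_\mu].
\end{equation}

The central character of $J_{\mathbf n}$ determines the integer vector
$(n\gamma_a-pa)_a$ up to permutation and addition of a constant.
Reduce this vector modulo $p$. Since $n$ is invertible modulo $p$, the
central character determines $\mathbf n$ up to cyclic rotation. Let
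$\Xi$ be a set of representatives for the rotation classes. The ideals
$J_{\mathbf n}$ with $\mathbf n\in\Xi$ have distinct central
characters, so they are pairwise comaximal. Hence the map
\begin{equation}\label{eq:CRT}
A(L_k(\g))\longrightarrow\prod_{\mathbf n\in\Xi}U(\g)/J_{\mathbf n}
\end{equation}
is surjective.

The rotation action is free, because $\gcd(n,p)=1$. The number of
elements of $\Xi$ that give a fixed partition $\mu$ with
$\mu_1\leq p$ is therefore
\begin{equation}\label{eq:count}
\frac1p\cdot
\frac{p!}{(p-\mu_1)!\prod_{i\geq1}(\mu_i-\mu_{i+1})!}
=
\Kr_\mu(1).
\end{equation}
Combining \eqref{eq:prim}, \eqref{eq:CRT}, and \eqref{eq:count} gives
\begin{equation}\label{eq:lower}
[A(L_k(\g)):E]\geq N_E .
\end{equation}

\medskip
\noindent
\emph{Step 5: comparison.}
The map $\eta_{L_k(\g)}$ is surjective and $G$-equivariant. By
\eqref{eq:upper} and \eqref{eq:lower},
\[
N_E\geq[R_P:E]\geq[\gr A(L_k(\g)):E]=[A(L_k(\g)):E]\geq N_E .
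\]
Since $N_E$ is finite, equality holds throughout, for every $E$. Hence
$\eta_{L_k(\g)}$ is injective, which proves \Cref{th:main1}. For the
same reason, each map \eqref{eq:surj} is injective. Together with
\Cref{lem:Kr}, this proves \Cref{th:main2}, with
$\mathcal R_j=\J_j/\J_0$.
\end{proof}

The last step also shows that \eqref{eq:prim} and \eqref{eq:CRT} are
isomorphisms. The latter recovers the decomposition of Zhu's algebra
in \cite{AvE} for these levels.

\begin{remark}\label{rem:types}
The upper bound uses type $A$ in two places. First, the equations of
all orbit closures lie in the span of the covariants $D_\phi$. Second,
the length of the complex $C_\bullet$ equals the rank of the reductive
centralizer. This equality fails for the subregular element in type
$D_4$: the rank is zero, but the reflection representation occurs in
the cohomology of the Springer fiber. We do not know whether
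\Cref{th:main1} holds in the other types.
\end{remark}

\section{Restriction to Slodowy slices}\label{sec:slices}

Let $U(\g,f)$ be the finite $W$-algebra. With its Kazhdan filtration,
it is the Zhu algebra of the universal $W$-algebra $\W^k(\g,f)$, and
$\gr U(\g,f)=\C[\Sl_f]$ \cite{DSK}. Finite Drinfeld--Sokolov reduction
sends a two-sided ideal $\I\subset U(\g)$ to a two-sided ideal
$\I_\dagger\subset U(\g,f)$. We need two of its properties. By
\cite{Gin,Los},
\begin{equation}\label{eq:dagger}
\gr\I_\dagger=(\gr\I)\,\C[\Sl_f].
\end{equation}
By \cite[Theorem~8.1]{AraW}, if $L$ is a quotient of $V^k(\g)$ with
$A(L)=U(\g)/\I$, then
\begin{equation}\label{eq:ZhuDS}
A\bigl(H^0_{DS,f}(L)\bigr)=U(\g,f)/\I_\dagger
\end{equation}
as a quotient of $A(\W^k(\g,f))$.

\begin{proof}[Proof of \Cref{th:main3}]
Take $L=L_k(\g)$. \Cref{th:main1} says that $\gr\I=J_P$. Since $\W$ is
a graded quotient of $\W^k(\g,f)$, the filtration on $A(\W)$ is the
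image of the Kazhdan filtration. By \eqref{eq:dagger} and
\eqref{eq:ZhuDS},
\[
\gr A(\W)=\C[\Sl_f]/J_P\,\C[\Sl_f].
\]
By \cite[Theorem~2 and its proof]{AY}, the right-hand side is
$R_\W=\C[\Sl_f]/J_{P_f}$, with conformal weight given by the Kazhdan
grading. Thus $\eta_\W$ is a graded surjection between spaces whose
homogeneous components have the same finite dimensions. Hence it is an
isomorphism.

The action map $G\times\Sl_f\to\g$ is smooth. It follows that
restriction to $\Sl_f$ is exact on $G$-equivariant $\C[\g]$-modules,
and that each scheme $\Ob_\mu\cap\Sl_f$ is reduced. This intersection
is nonempty exactly when $\nu\leq\mu$. Now restrict the filtration of
\Cref{th:main2} to $\Sl_f$. The restriction of $\chi_j$ is Poisson
central and has Kazhdan degree $\deg\chi_j$. We therefore obtain a
filtration by graded Poisson ideals with the stated quotients.
\end{proof}

\section{Embedded components}\label{sec:embedded}

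Let $\mathfrak q_\mu\subset\C[\g]$ be the prime ideal of $\Ob_\mu$.
The \emph{multiplicity} of $R_P$ along $\Ob_\mu$ is the length of the
$\mathfrak q_\mu$-power torsion submodule of the localization
$(R_P)_{\mathfrak q_\mu}$. It is positive exactly when
$\mathfrak q_\mu$ is an associated prime of $R_P$.

\begin{theorem}\label{th:embedded}
The associated primes of $R_{L_k(\g)}$ are the ideals
$\mathfrak q_\mu$ with $\mu_1\leq p$. The multiplicity along $\Ob_\mu$
is $\Kr_\mu(1)$, and it equals the number of primitive ideals of
$A(L_k(\g))$ with associated variety $\Ob_\mu$. The nilradical of
$R_{L_k(\g)}$ is generated by $\tr x^2,\dots,\tr x^n$.
\end{theorem}

\begin{proof}
By \Cref{th:main2}, every associated prime is one of the
$\mathfrak q_\mu$ with $\mu_1\leq p$. Fix such a partition $\mu$, and
localize the filtration at $\mathfrak q_\mu$. The $j$th quotient
survives exactly when $\mu(j)\geq\mu$. If $\mu(j)=\mu$, it becomes the
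residue field. If $\mu(j)>\mu$, it becomes a local domain of positive
dimension, which has no $\mathfrak q_\mu$-power torsion. In the second
case $\lambda(j)\prec\mu'$. By the ordering in
\Cref{prop:filtration}, all quotients of the first kind therefore
precede those of the second kind. Hence the torsion submodule is
filtered by $\Kr_\mu(1)$ copies of the residue field. This proves the
statements about associated primes and their multiplicities.

Each weight $\xi_{\mathbf n}+\rho$ is dominant by \eqref{eq:pairing},
so $J_{\mathbf n}$ is a maximal ideal of $U(\g)$. Since
\eqref{eq:CRT} is an isomorphism, the primitive ideals of
$A(L_k(\g))$ are precisely the images of the $J_{\mathbf n}$ with
$\mathbf n\in\Xi$. Their associated varieties are given by the
isomorphisms \eqref{eq:prim}, and they are counted in
\eqref{eq:count}.

Finally, let $\mathfrak n$ be the ideal of $R_P$ generated by
$\tr x^2,\dots,\tr x^n$. It is contained in the nilradical, because
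$X_{L_k(\g)}$ consists of nilpotent matrices. The invariants
$\chi_1,\dots,\chi_{N-1}$ have positive degree, so
$\mathcal R_{N-1}\subset\mathfrak n$. The quotient
$R_P/\mathcal R_{N-1}=\C[\Ob_{\mu(N)}]$ is reduced, so the nilradical
is contained in $\mathcal R_{N-1}$. The three ideals therefore
coincide.
\end{proof}

\begin{remark}
The candidate Macdonald filtration of \cite{KLS} is defined by the
powers of the nilradical of $R_P$. By \Cref{th:embedded}, in type $A$
these are the powers of the ideal generated by the Casimir
polynomials.
\end{remark}

\end{document}
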